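\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}
\numberwithin{table}{section}

\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\Q{\mathbb{Q}}
\def\OK{\mathcal{O}_K}

\title{Inert Primes in Norm-Euclidean Galois Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{norm-Euclidean, Galois fields, inert primes, power residues}
\subjclass[2020]{Primary 11A05, 11R04; Secondary 11R20, 11L40}

\begin{document}

\begin{abstract}
McGown used Burgess' character sum estimate to bound the conductor $f$ of a
norm-Euclidean Galois field of odd prime degree $\ell$. We give a short proof
of his theorem in which the only estimate for character sums is an elementary
second moment. The idea is to apply Heilbronn's criterion to all pairs of odd
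inert primes at once. The constants also improve: we obtain $f<10^{51}$ for
$\ell=3$ and $f<10^{33}\ell^7$ for $\ell\geq 5$.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Write $\OK$ for the ring of integers of a number field $K$, and $N$ for the norm
from $K$ to $\Q$. The field is norm-Euclidean when, for each nonzero
$\beta\in\OK$, every residue class modulo $\beta$ contains an element $\alpha$
with $|N(\alpha)|<|N(\beta)|$. For Galois fields of prime degree the basic result
is the following (see~\cite{heilbronn:cubic, heilbronn:cyclic}).

\begin{theorem}[Heilbronn, 1951]
In each prime degree $\ell$, the number of norm-Euclidean Galois fields is finite.
\end{theorem}

The first explicit version for odd $\ell$ is due to
McGown~\cite[Theorem~1.3]{mcgown}. He showed that the conductor is less than a
computable constant depending only on $\ell$, and for $\ell<100$ he gave values
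ranging from $10^{70}$ to $10^{110}$. These were lowered by Lezowski and
McGown~\cite{lezowski.mcgown}, by Francis~\cite{francis}, and most recently by
Bagger~\cite{bagger}. In the cubic case, Bagger, Booker, Kerr, McGown,
Starichkova, and Trudgian~\cite{cubic} have combined analytic estimates with a
large computation to determine all the fields. We give a new proof of McGown's
theorem, in the following form.

\begin{theorem}\label{T:main}
Put $C_3=10^{51}$, and $C_\ell=10^{33}\ell^7$ for primes $\ell\geq 5$.
If $K$ is a norm-Euclidean Galois number field of odd prime degree $\ell$, then
its conductor $f$ and discriminant $\Delta$ satisfy
$$
  f<C_\ell\,,\qquad 0<\Delta<C_\ell^{\ell-1}\,.
$$
\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{| r | l | l | l |}
\hline
$\ell$ & McGown~\cite{mcgown} & Bagger~\cite{bagger} & $C_\ell$, rounded up\\
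\hline
$3$  & $10^{70}$  & ---                & $10^{51}$\\
$5$  & $10^{78}$  & $4.2\cdot 10^{40}$ & $7.9\cdot 10^{37}$\\
$7$  & $10^{82}$  & $2.3\cdot 10^{44}$ & $8.3\cdot 10^{38}$\\
$11$ & $10^{88}$  & $7.3\cdot 10^{48}$ & $2.0\cdot 10^{40}$\\
$53$ & $10^{104}$ & $1.2\cdot 10^{63}$ & $1.2\cdot 10^{45}$\\
$97$ & $10^{110}$ & $2.0\cdot 10^{68}$ & $8.1\cdot 10^{46}$\\
\hline
\end{tabular}
\vspace{1ex}
\caption{Upper bounds on the conductor in some small degrees}
\end{table}

Since $C_\ell\leq 10^{51}$ for all $\ell<100$, Theorem~\ref{T:main} contains
McGown's theorem together with his whole table. It also improves each bound
tabulated in~\cite{bagger}. For $\ell=3$ it is of course weaker than the
classification in~\cite{cubic}.

Our main concern, however, is the proof. The explicit results cited above work
with the two least inert primes $q_1<q_2$ and an integer $r$ in a prescribed coset
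of the $\ell$-th powers modulo $f$. They need $q_1q_2r$ to be smaller than $f$,
roughly speaking. To achieve this they use explicit forms of Burgess' method,
hence Weil's bound for character sums, and they treat small values of $q_1$
separately.

We use all pairs of odd inert primes instead. By Heilbronn's criterion, each pair
produces an interval in which one coset of the $\ell$-th powers is rare. The
intervals are disjoint, and a second moment shows that there cannot be many of
them. So a norm-Euclidean field has few small inert primes
(Proposition~\ref{P:few}), and when $f$ is large these are too few to account
for the non-residues of size about $\sqrt f$. Neither Burgess' estimate, nor
Weil's, nor the P\'olya--Vinogradov inequality is needed, and there is no division
into cases according to $q_1$ and $q_2$. Besides the textbook facts in
\S\ref{S:cft}, we quote only Dirichlet's theorem on primes in progressions and
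the inequality
\begin{equation}\label{E:pi}
  \pi(t)<\frac{t}{\log t-3/2}\qquad (t>e^{3/2})
\end{equation}
of Rosser and Schoenfeld~\cite[(3.4)]{rosser.schoenfeld} for the number of primes
up to $t$.

The separate ingredients are known. The second moment appears in work of
Davenport and Erd\H{o}s~\cite{davenport.erdos}. Bounding a moment from below by
means of disjoint intervals next to rational multiples of $f$ goes back to
Burgess~\cite{burgess}. This is done with higher moments in \cite[\S3]{cubic} and
\cite[\S2]{bagger}, in order to bound $r$, and those arguments are the closest to
ours. Counting non-residues by their prime factors is Vinogradov's
trick~\cite{vinogradov}, which is also used in~\cite{cubic}. The step which is
new, as far as we know, is Proposition~\ref{P:few}.

\section{Preliminaries}\label{S:prelim}

\subsection{Cyclic fields and characters}\label{S:cft}

From now on $K$ is a Galois field of odd prime degree $\ell$, with conductor $f$
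and discriminant $\Delta$. We recall some standard facts
(see~\cite[Chapter~3]{washington}). The field $K$ corresponds to a primitive
Dirichlet character $\chi$ modulo $f$ of order $\ell$. A rational prime $q$ is
totally ramified if $\chi(q)=0$, splits completely if $\chi(q)=1$, and is inert
otherwise. The conductor is a product of distinct factors, each of which is either
$\ell^2$ or a prime congruent to $1$ modulo $\ell$. As $\ell$ is odd, we have
$\chi(-1)=1$, the field is totally real, and the conductor--discriminant formula
reads $\Delta=f^{\ell-1}$. Thus in Theorem~\ref{T:main} only $f$ has to be
bounded.

\subsection{Heilbronn's criterion}\label{S:heilbronn}

The next lemma is our only use of the Euclidean property. Its first part is usually
deduced from genus theory. Its second part is a form of Heilbronn's criterion, which
grew out of work of Erd\H{o}s and Ko~\cite{erdos.ko}; we give Heilbronn's
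argument.\footnote{Our account of Heilbronn's papers follows \cite{mcgown}
and~\cite{cubic}.}

\begin{lemma}\label{L:heilbronn}
Suppose $K$ is norm-Euclidean and $f\neq\ell^2$.
\begin{enumerate}
\item The conductor $f$ is prime.
\item Let $0<a<f$ and $\chi(a)=1$. If $q$ and $p$ are inert primes with $q\mid a$
and $p\mid f-a$, then $q^\ell\mid a$ or $p^\ell\mid f-a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a prime $f_0\mid f$ with $f_0\equiv 1\pmod\ell$. Since $\OK$ is a principal
ideal domain, $f_0\OK=(\varpi)^\ell$ for some $\varpi$. The ideal $(\varpi)$ is
Galois stable and has residue field $\F_{f_0}$. So every $\alpha\in\OK$ is
congruent modulo $\varpi$ to some $n\in\Z$, and multiplying the conjugates gives
\begin{equation}\label{E:norm}
  \alpha\equiv n\pmod{\varpi}
  \quad\Longrightarrow\quad
  N(\alpha)\equiv n^\ell\pmod{f_0}\,.
\end{equation}

A split prime is the norm of an element, because ideals are principal and
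$N(-1)=-1$. By (\ref{E:norm}) it is an $\ell$-th power modulo $f_0$. Dirichlet's
theorem now shows that $\ker\chi$ lies in the subgroup of $(\Z/f\Z)^\times$ formed
by the classes which are $\ell$-th powers modulo $f_0$. Both subgroups have index
$\ell$, so they coincide. Since $\chi$ is primitive, $f=f_0$.

For (2), write $a\equiv n^\ell\pmod f$, and use the Euclidean property to find
$\alpha\equiv n\pmod\varpi$ with $|N(\alpha)|<|N(\varpi)|=f$. By (\ref{E:norm}),
$N(\alpha)$ is $a$ or $a-f$. An inert prime dividing $N(\alpha)$ divides $\alpha$,
and so its $\ell$-th power divides $N(\alpha)$.
\end{proof}

\subsection{A second moment}\label{S:moment}

We will apply the following lemma twice, first to many short intervals and then to
a single long one.

\begin{lemma}\label{L:moment}
Suppose $f$ is prime, and let $h,m\in\Z^+$. Let $I_1,\dots,I_m$ be disjoint subsets
of $(0,f)$, each consisting of $2h$ consecutive integers, and let
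$\zeta_1,\dots,\zeta_m$ be $\ell$-th roots of unity. Then some $I_i$ contains a set
$W$ of $h$ consecutive integers such that
$$
  \left|\#\{z\in W\mid\chi(z)=\zeta_i\}-\frac{h}{\ell}\right|<\sqrt{\frac fm}\,.
$$
\end{lemma}

\begin{proof}
For $0<r<\ell$ put $S_r(x)=\sum_{j=1}^h\chi^r(x+j)$. If $j\not\equiv j'\pmod f$,
then $x\mapsto(x+j)/(x+j')$ is a bijection from $\F_f\setminus\{-j'\}$ to
$\F_f\setminus\{1\}$, and so the sum of $\chi^r(x+j)\overline{\chi}^{\,r}(x+j')$
over $x\in\F_f$ is $-1$. Hence
\begin{equation}\label{E:moment}
  \sum_{x\in\F_f}|S_r(x)|^2=h(f-1)-h(h-1)<hf\,.
\end{equation}
If $W=\{x+1,\dots,x+h\}\subseteq I_i$, then orthogonality and Cauchy's inequality
give
$$
  \left|\#\{z\in W\mid\chi(z)=\zeta_i\}-\frac{h}{\ell}\right|^2
  =\left|\frac1\ell\sum_{r=1}^{\ell-1}\zeta_i^{-r}S_r(x)\right|^2
  \leq\frac1\ell\sum_{r=1}^{\ell-1}|S_r(x)|^2\,.
$$
There are $m(h+1)$ such sets $W$, and their values of $x$ are distinct modulo $f$.
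By (\ref{E:moment}) the left-hand sides add up to less than $hf$, so one of them is
less than $f/m$.
\end{proof}

\section{A Necessary Condition for the Norm-Euclidean Property}\label{S:condition}

Let $M(t)$ denote the number of odd primes up to $t$ which are inert in $K$.

\begin{proposition}\label{P:few}
If $K$ is norm-Euclidean and $f\neq\ell^2$, then for all $t>0$ we have
$$
  M(t)\leq 1+\frac{6\ell t^2}{\sqrt f}\,.
$$
\end{proposition}

\begin{proof}
By Lemma~\ref{L:heilbronn}, $f$ is prime. We may assume that $M(t)\geq 2$ and,
since $M(t)\leq t$, that $t<\sqrt f/(6\ell)$. Then
$$
  h:=\left\lfloor\frac{f}{2t^2}\right\rfloor\geq 18\ell^2\geq 54\ell\,,
$$
and in particular $h>0.49f/t^2$.

For each pair $q<p\leq t$ of odd inert primes, define $k$ by $0<k<p$ and
$kq\equiv-1\pmod p$, and set
$$
  I_{q,p}=\Z\cap\left(\frac{kf}{p},\,\frac{kf}{p}+2h\right].
$$
The reduced fraction $k/p$ determines $p$ and the class of $q$ modulo $p$, so it
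determines the pair. Distinct fractions with denominators at most $t$ differ by at
least $1/t^2$, and $2h\leq f/t^2<f/p$. Therefore the sets $I_{q,p}$ are disjoint and
lie in $(0,f)$.

We claim that $\chi$ seldom takes the value $\chi(pq)^{-1}$ on $I_{q,p}$. Suppose it
does so at $z$, and put $a=q(pz-kf)$. Then $0<a\leq 2hpq<f$ and
$\chi(a)=\chi(pqz)=1$. Also $q$ divides $a$, and $p$ divides $f-a=(1+kq)f-pqz$.
Lemma~\ref{L:heilbronn} yields
$$
  pz\equiv kf\pmod{q^{\ell-1}}
  \qquad\text{or}\qquad
  qz\equiv\frac{1+kq}{p}\,f\pmod{p^{\ell-1}}\,.
$$
Each of these congruences confines $z$ to one residue class. So among any $h$
consecutive elements of $I_{q,p}$, the number of such $z$ is at most
$$
  \frac{h}{3^{\ell-1}}+\frac{h}{5^{\ell-1}}+2
  \leq\left(\frac13+\frac{3}{25}+\frac{2}{54}\right)\frac h\ell
  <\frac{h}{2\ell}\,.
$$

Now Lemma~\ref{L:moment}, applied to the $m=\binom{M(t)}{2}$ sets $I_{q,p}$ with
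the roots of unity $\chi(pq)^{-1}$, gives $h/(2\ell)<\sqrt{f/m}$. Hence
\[
  M(t)-1\leq\sqrt{2m}<\frac{2\sqrt2\,\ell\sqrt f}{h}<\frac{6\ell t^2}{\sqrt f}\,.
  \qedhere
\]
\end{proof}

\section{Discriminant Bounds}\label{S:bounds}

It remains to play Proposition~\ref{P:few} against Vinogradov's trick. We count
only odd non-residues, so the behavior of the prime $2$ is irrelevant.

\begin{proof}[Proof of Theorem~\ref{T:main}]
Suppose that $K$ is norm-Euclidean and $f\geq C_\ell$. Then $f\neq\ell^2$, so $f$ is
an odd prime by Lemma~\ref{L:heilbronn}. Set
$$
  h=\bigl\lceil 30\sqrt f\,\bigr\rceil\,,\qquad
  X=2h\,,\qquad
  Q=\frac{\sqrt f}{180\ell}\,.
$$
These satisfy $10^{14}<Q<X<f$ and $X/Q<10801\ell$.

Apply Lemma~\ref{L:moment} with $m=1$, $I_1=\{z\in\Z\mid |2z-f|<X\}$, and
$\zeta_1=\chi(2)^{-1}$. In terms of $n=2z-f$, it provides $h$ consecutive odd
integers $n\in(-X,X)$, of which fewer than $h/\ell+\sqrt f$ satisfy $\chi(n)=1$.
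Since $\chi(-1)=1$ and $0<|n|<f$, each of the others is divisible by an odd inert
prime $q\leq X$. Such a prime divides at most $h/q+1$ of our $h$ integers. Dividing
by $h$ and using partial summation, we obtain
\begin{equation}\label{E:many}
  1-\frac1\ell-\frac1{30}
  <\sum_{\substack{3\leq q\leq X\\ q\text{ inert}}}\left(\frac1q+\frac2X\right)
  =\frac{3M(X)}{X}+\int_3^X\frac{M(t)}{t^2}\,dt\,.
\end{equation}

Below $Q$ we use Proposition~\ref{P:few}:
$$
  \int_3^Q\frac{M(t)}{t^2}\,dt
  \leq\frac13+\frac{6\ell Q}{\sqrt f}=\frac13+\frac1{30}\,.
$$
For $t\geq Q$, (\ref{E:pi}) gives $M(t)\leq t/\lambda$ with $\lambda=\log Q-3/2$,
and so
$$
  \frac{3M(X)}{X}+\int_Q^X\frac{M(t)}{t^2}\,dt
  \leq\frac{3+\log(X/Q)}{\lambda}
  <\frac{\log(2.2\cdot 10^5\ell)}{\lambda}\,.
$$
Thus (\ref{E:many}) implies
\begin{equation}\label{E:final}
  \left(\frac35-\frac1\ell\right)\lambda<\log(2.2\cdot10^5\ell)\,.
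\end{equation}
As $\sqrt f=180e^{3/2}\ell e^\lambda<810\ell e^\lambda$, it follows that
$$
  f<(810\ell)^2\,(2.2\cdot 10^5\ell)^{10\ell/(3\ell-5)}\,.
$$
For $\ell=3$ the right-hand side is $2430^2(6.6\cdot10^5)^{15/2}<3\cdot 10^{50}$.
For $\ell\geq 5$ we have $10\ell/(3\ell-5)\leq 5$, and the right-hand side is less
than $4\cdot10^{32}\ell^7$. This contradicts $f\geq C_\ell$.
\end{proof}

The sharpness of (\ref{E:pi}) affects only the constants. A bound of Chebyshev's
strength, say $\pi(t)\leq 1.4\,t/\log t$ for $t\geq Q$, gives (\ref{E:final}) with
$\lambda=(\log Q)/1.4$. This leads to $f<10^{67}$ for every $\ell<100$, which is
still below all the constants tabulated in~\cite[Theorem~1.3]{mcgown}.

\begin{thebibliography}{99}

\bibitem{bagger}
G.~K. Bagger, \emph{Norm-Euclideanity in cyclic fields}, arXiv:2610.30621 (2026).

\bibitem{cubic}
G.~K. Bagger, A.~R. Booker, B.~Kerr, K.~J. McGown, V.~Starichkova, and T.~Trudgian,
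\emph{The determination of norm-Euclidean cyclic cubic fields}, arXiv:2507.05862
(2025).

\bibitem{burgess}
D.~A. Burgess, \emph{A note on the distribution of residues and non-residues},
J. London Math. Soc. \textbf{38} (1963), 253--256.

\bibitem{davenport.erdos}
H.~Davenport and P.~Erd\H{o}s, \emph{The distribution of quadratic and higher
residues}, Publ. Math. Debrecen \textbf{2} (1952), 252--265.

\bibitem{erdos.ko}
P.~Erd\H{o}s and C.~Ko, \emph{Note on the Euclidean algorithm}, J. London Math. Soc.
\textbf{13} (1938), 3--8.

\bibitem{francis}
F.~J. Francis, \emph{An investigation into explicit versions of Burgess' bound},
arXiv:1910.13669 (2019).

\bibitem{heilbronn:cubic}
H.~Heilbronn, \emph{On Euclid's algorithm in cubic self-conjugate fields},
Proc. Cambridge Philos. Soc. \textbf{46} (1950), 377--382.

\bibitem{heilbronn:cyclic}
H.~Heilbronn, \emph{On Euclid's algorithm in cyclic fields}, Canadian J. Math.
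\textbf{3} (1951), 257--268.

\bibitem{lezowski.mcgown}
P.~Lezowski and K.~J. McGown, \emph{The Euclidean algorithm in quintic and septic
cyclic fields}, Math. Comp. \textbf{86} (2017), 2535--2549.

\bibitem{mcgown}
K.~J. McGown, \emph{Norm-Euclidean Galois fields}, arXiv:1011.4501 (2010).

\bibitem{rosser.schoenfeld}
J.~B. Rosser and L.~Schoenfeld, \emph{Approximate formulas for some functions of
prime numbers}, Illinois J. Math. \textbf{6} (1962), 64--94.

\bibitem{vinogradov}
I.~M. Vinogradov, \emph{On the bound of the least non-residue of $n$th powers},
Trans. Amer. Math. Soc. \textbf{29} (1927), 218--226.

\bibitem{washington}
L.~C. Washington, \emph{Introduction to cyclotomic fields}, second ed., Graduate
Texts in Mathematics, vol.~83, Springer-Verlag, New York, 1997.

\end{thebibliography}

\end{document}
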